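\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact continuous multi-qubit parity measurement in a bidirectional cavity-QED network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe a static cavity-QED network that measures the parity of $N$ remote qubits with a coherent probe and homodyne detection, and that requires no adiabatic limit. A symmetry of its quantum stochastic differential equation shows that the light leaving its two ports depends on the qubits only through their parity, at any coupling strength, bandwidth and probe power. Dephasing within a parity subspace is caused only by quanta lost from the interior of the network. For saturable atoms without such loss, a projective measurement is reached to accuracy $\eta$ in a time polylogarithmic in $1/\eta$. In linear response we prove that no one-way cascade is exact. We also find the least loss-induced dephasing per unit of parity signal over all passive networks, at every cooperativity, and show that the proposed network attains it.
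\end{abstract}

\maketitle

\noindent Continuous quantum error correction~\cite{Ahn02} needs a meter that reports a stabilizer $\Pi=Z_1\cdots Z_N$ and preserves every superposition within its eigenspaces. Kerckhoff, Bouten, Silberfarb and Mabuchi~\cite{Kerc09} obtained such a meter for $N=2$ by reflecting a laser beam from two atom-cavity systems in turn. Their network becomes ideal in an iterated limit of infinite coupling, cavity bandwidth and probe amplitude. At finite parameters, as they note, probe fluctuations, unequal cavities and atomic scattering all reveal more than the parity. Later proposals reduce this leak by matching responses at the probe frequency~\cite{DiVi13,Crig16,Cian17}, by recirculating the probe~\cite{Niel10} or by parametric driving~\cite{Roye18}. Others undo it afterwards by efficient detection and feedback~\cite{Torn10,Gove15}. Finite bandwidth remains part of the error budget of recent multi-qubit checks~\cite{McIn24}, and error correction with continuous parity meters has meanwhile been demonstrated~\cite{Livi22}.

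In this paper we show that a static network with two-body couplings can be free of the leak, without feedback and without matching one node to another. The limit theorem of Ref.~\cite{Kerc09} is replaced by an identity, Eq.~\eqref{gauge}, valid for all $N$ and all finite parameters. We then bound the error and duration of a complete measurement, keeping atomic saturation, in Eq.~\eqref{total}. Two converse results follow in linear response. Equation~\eqref{cascade} shows that one-way cascades cannot be exact, and Eq.~\eqref{lossbound} shows that exactness costs nothing in sensitivity to loss.

The setup is a chain of $N\ge2$ nodes. Each holds an atom with qubit ground states $|\pm\rangle$ and excited states $|e_\pm\rangle$. The transition $|\pm\rangle\leftrightarrow|e_\pm\rangle$ couples with strength $g$ to the circularly polarized cavity mode $c_{j,\pm}=(a_j\pm b_j)/\sqrt2$, and $|e_\pm\rangle$ decays only to $|\pm\rangle$. This is the level scheme of a charged quantum dot~\cite{Hu08}. Two identical three-level systems of the kind used in Ref.~\cite{Kerc09}, with the qubit stored in $|{+-}\rangle$ and $|{-+}\rangle$, give the same model. The linearly polarized modes are connected in both directions,
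\[
\text{laser}\leftrightarrow a_1\leftrightarrow\text{atom 1}\leftrightarrow b_1\leftrightarrow a_2\cdots b_N\leftrightarrow\text{receiver}.
\]
A photon that crosses atom $j$ acquires the sign $Z_j$, and one that is turned back acquires no such sign. However often it bounces, a photon that reaches the receiver has crossed each atom an odd number of times, and one that returns to the laser has crossed each an even number of times. The sign rule for one node is known from heralded gates~\cite{Li12,Nagi23}. The counting argument is the gauge invariance of a $\mathbb Z_2$ link~\cite{Baza24}, and is related to interferometric readout of Majorana parity~\cite{Fu10}. Our contribution is to use it to make a multi-node optical meter exact.

We write each atom as a qubit tensored with an excitation whose lowering operator is $\sigma_j=\sum_\pm|\pm\rangle\langle e_\pm|$. The propagator obeys the quantum stochastic differential equation (QSDE)
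\begin{align}
dU_t=\Big\{&\sum_\mu\big(L_\mu dA_t^{\mu\dag}-L_\mu^\dag dA_t^\mu\big)\nonumber\\
&-\Big(iH+\frac12\sum_\mu L_\mu^\dag L_\mu\Big)dt\Big\}U_t,\label{qsde}
\end{align}
with $U_0=I$, $\tilde g=g/\sqrt2$ and
\begin{equation}\label{ham}
H=\tilde g\sum_{j}\sigma_j^\dag(a_j+Z_jb_j)+J\sum_{j<N}b_j^\dag a_{j+1}+\text{h.c.}
\end{equation}
Each $L_\mu$ has its own bath. The ports are $\sqrt\kappa\,a_1$ and $\sqrt\kappa\,b_N$, and the intrinsic cavity losses are $\sqrt{\kappa_0}\,a_j$ and $\sqrt{\kappa_0}\,b_j$. Spontaneous emission is described by $\sqrt{\gamma/2}\,\sigma_j$ and $\sqrt{\gamma/2}\,Z_j\sigma_j$, the sum and difference of the two decay channels. Here $\kappa,\kappa_0,\gamma$ are energy decay rates, and the probe is a state of the input field. The total number of quanta in the network and baths is conserved. When it is at most $k$ the coefficients are bounded, so Eq.~\eqref{qsde} has a unique unitary solution~\cite{Huds84}, and these solutions are consistent as $k$ grows.

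Divide everything except the qubits into sectors $0,\dots,N$. Sector $j$ contains $b_j$, $a_{j+1}$, $\sigma_{j+1}$, the baths coupled to these, and the bath coupled to $Z_j\sigma_j$, omitting whatever does not exist. The laser port is in sector $0$ and the receiver port is in sector $N$. We call the other sectors interior. Let $\mathcal N_j$ count the quanta in sector $j$, put $P_j=Z_1\cdots Z_j$ and $P_0=I$, and let $U_t^0$ be the propagator of the \emph{reference chain}, in which every $Z_j$ is replaced by $+1$. \emph{For all parameter values and all times,}
\begin{equation}\label{gauge}
U_t=G\,U_t^0\,G,\qquad G=\prod_{j=1}^NP_j^{\mathcal N_j}.
\end{equation}

To prove this, fix the eigenvalues of the conserved operators $Z_j$. Then $G=G^{-1}$ multiplies each annihilation operator or noise increment in sector $j$ by the sign $P_j$. The products $\sigma_j^\dag a_j$ and $b_j^\dag a_{j+1}$ lie within one sector and are unchanged. So are the operators $L_\mu^\dag L_\mu$ and all bath couplings that contain no $Z_j$. The remaining terms are $\sigma_j^\dag b_j$, the coupling of $\sigma_j$ to its bath in sector $j$, and their adjoints. These are multiplied by $P_{j-1}P_j=Z_j$. Thus $GU_t^0G$ solves Eq.~\eqref{qsde}, and uniqueness gives Eq.~\eqref{gauge}. No relation among the parameters was used. The couplings may differ from node to node, $a_j$, $b_j$ and $\sigma_j$ may be detuned arbitrarily, and a link may be replaced by a lossy multimode line assigned to its sector.

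Let the qubits start in $\psi$, and let $\Phi$ be any state of the probe, with the network and all other baths empty. Then $G$ acts trivially on $\psi\otimes\Phi$. Write $\Pi_p=(I+p\Pi)/2$ and $\Phi_t^p=p^{\mathcal N_N}U_t^0\Phi$ for $p=\pm1$. For $\nu\in\{0,1\}^{N-1}$, let $Q_\nu$ project onto $\mathcal N_j\equiv\nu_j \pmod 2$ in the interior sectors, and put $E_\nu=\prod_{j<N}P_j^{\nu_j}$. Equation~\eqref{gauge} becomes
\begin{equation}\label{state}
U_t(\psi\otimes\Phi)=\sum_{\nu,p}E_\nu\Pi_p\psi\otimes Q_\nu\Phi_t^p .
\end{equation}
The joint state of the two ports is therefore that of the reference chain, followed by multiplication of the transmitted field by $\Pi$. This last step is the ideal scatterer that Ref.~\cite{Kerc09} obtains as a limit.

If $\gamma=\kappa_0=0$, the interior sectors are coupled to no baths. The operator $G'=\prod_{j<N}P_j^{\mathcal N_j}$ is then a change of basis within the network, equal to the identity when the network is empty. For any qubit operator $O$ commuting with $\Pi$ we have $GG'OG'G=O$, so $G'OG'$ commutes with $U_t$. Information within a parity subspace is thus conserved exactly, however fast, strong or noisy the probe. The transient that follows a bit flip $X_j$ is harmless too, because
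\[
X_jG=G\,X_j\prod_{i\ge j}(-1)^{\mathcal N_i}.
\]
The flip sends $G(\psi\otimes\Phi')$ to $G(X_j\psi\otimes\Phi'')$, with $\Phi''$ independent of $\psi$.

The same proof applies to dispersive nodes, in which the atomic coupling in Eq.~\eqref{ham} is replaced by $\chi Z_j(a_j^\dag b_j+b_j^\dag a_j)$. The reference chain is then linear and transmits a coherent probe with some amplitude $\beta_t$. Without loss, the unnormalized state of the dressed qubits given the homodyne record $Y$ obeys
\begin{equation}
d\psi_t=\big\{\beta_t\Pi\,dY_t-\tfrac12|\beta_t|^2dt\big\}\psi_t .
\end{equation}
The approximate reduced filter of Ref.~\cite{Kerc09} is exact here, including during ring-up and ring-down.

With loss, Eq.~\eqref{state} shows that the only errors within a parity subspace are the strings $E_\nu$. Their total probability is
\[
q=\sum_{\nu\ne0}\|Q_\nu U_t^0\Phi\|^2 ,
\]
whatever the qubit state and detector efficiency. Such strings are known for ideal nodes joined by lossy lines~\cite{McIn24}. Suppose that the sign of an integrated photocurrent misassigns the parity with probability at most $\epsilon$. \emph{Then half the diamond-norm distance $\mathcal D$ from the projective measurement of $\Pi$ satisfies}
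\begin{equation}\label{diamond}
\mathcal D\le q+\epsilon+\sqrt\epsilon .
\end{equation}
Indeed, the projector $F_r$ for the outcome $r=\pm1$ commutes with $Q_\nu$. That outcome therefore transforms the qubits by
\[
\rho\mapsto\sum_{\nu,p,p'}\langle\Phi_t^{p'},Q_\nu F_r\Phi_t^p\rangle\,E_\nu\Pi_p\rho\,\Pi_{p'}E_\nu .
\]
Deleting the operators $E_\nu$ changes branches of total probability $q$. After summing over $\nu$, the terms with $p=p'$ are within $\epsilon$ of the ideal measurement. For each $r$ the terms with $p\ne p'$ have a coefficient of modulus at most $\|F_r\Phi_t^{-r}\|\le\sqrt\epsilon$. Since $\|z\Pi_+\rho\,\Pi_-+\text{h.c.}\|_1\le|z|$, also in the presence of an ancilla, they contribute at most $\sqrt\epsilon$ in all.

It remains to show that the chain carries a useful signal. We take $J=\kappa/2$, as realized by a short quarter-wave line between mirrors of decay rate $\kappa$, and impose the matching condition
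\begin{equation}\label{match}
\gamma(\kappa^2-\kappa_0^2)=4g^2\kappa_0,\qquad\theta\equiv\frac{\kappa-\kappa_0}{\kappa+\kappa_0}.
\end{equation}
Without loss this holds for any $\kappa$, and $\theta=1$. For positive losses it is the familiar choice $\kappa=\kappa_0\sqrt{1+C}$~\cite{Goto19}, where $C=4g^2/\gamma\kappa_0$ is the internal cooperativity. The one-photon amplitudes of the reference chain obey
\begin{align*}
\dot a_j&=-\tfrac12\kappa_0a_j-i\tilde ge_j-iJb_{j-1},\\
\dot e_j&=-\tfrac12\gamma e_j-i\tilde g(a_j+b_j),\\
\dot b_j&=-\tfrac12\kappa_0b_j-i\tilde ge_j-iJa_{j+1}.
\end{align*}
At the ends, $iJb_0$ stands for $\kappa a_1/2+\sqrt\kappa\,\alpha$, with $\alpha$ the input amplitude, and $iJa_{N+1}$ stands for $\kappa b_N/2$. Substitution verifies the stationary solution
\begin{gather*}
a_1=-\alpha/\sqrt\kappa,\qquad b_j=-\theta a_j,\qquad a_{j+1}=-ib_j,\\
e_j=(\kappa-\kappa_0)a_j/2i\tilde g .
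\end{gather*}
Nothing is reflected, and the transmitted amplitude has modulus $\theta^N|\alpha|$. Of the power reaching a node, the fractions lost from $a_j$, the atom and $b_j$ are $\kappa_0/\kappa$ times $1$, $2\theta$ and $\theta^2$. Using $(1+\theta)\kappa_0/\kappa=1-\theta$, the fractions emitted into sector $0$, the interior sectors and sector $N$ are respectively
\begin{equation}\label{fractions}
1-\theta,\qquad\theta-\theta^{2N-1},\qquad\theta^{2N-1}.
\end{equation}

To include saturation we must exclude long-lived states of several photons. Set $g=1$ and assume $\ell\equiv\max(\gamma,\kappa_0)\le1$. Until Eq.~\eqref{total}, $c$ denotes constants that depend only on $N$ and on positive upper and lower bounds for $\kappa$. \emph{With vacuum inputs, any state of the reference chain with at most $k$ excitations empties in mean time at most $ck^{12N}$, and}
\begin{equation}\label{ringdown}
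\Pr(\text{not empty at time }\tau)\le e^{\,1-\tau/(ck^{12N})}.
\end{equation}

Consider the no-emission generator $K=-iH-D/2$ on the space of exactly $k$ excitations, where $D=\sum L_\mu^\dag L_\mu\ge\kappa a_1^\dag a_1$. The norms of $H$, $D$ and $K$ are at most $ck$. Let $\varphi$ be a unit vector, let $\omega$ be real with $|\omega|\le2ck$, and suppose $\delta=\|(K-i\omega)\varphi\|\le1$. The real part of $\langle\varphi,(K-i\omega)\varphi\rangle$ gives $\langle\varphi,D\varphi\rangle\le2\delta$. Hence $\|a_1\varphi\|\le c\sqrt\delta$ and $\|(H+\omega)\varphi\|\le c\sqrt{k\delta}$.

List the lowering operators along the chain as $x_1,\dots,x_{3N}=a_1,\sigma_1,b_1,\dots,b_N$. Writing $[x_m,H]=x_m(H+\omega)-(H+\omega)x_m$ gives
\[
\|[x_m,H]\varphi\|\le ck\big(\sqrt\delta+\|x_m\varphi\|\big).
\]
The commutators are, with absent neighbors omitted,
\begin{gather*}
[a_j,H]=\tilde g\sigma_j+Jb_{j-1},\qquad[b_j,H]=\tilde g\sigma_j+Ja_{j+1},\\
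[\sigma_j,H]=\tilde g(1-2\sigma_j^\dag\sigma_j)(a_j+b_j).
\end{gather*}
The saturation factor $1-2\sigma_j^\dag\sigma_j$ is unitary. In every case, therefore,
\[
\|x_{m+1}\varphi\|\le c\big(\|[x_m,H]\varphi\|+\|x_{m-1}\varphi\|\big),
\]
with $x_0=0$, and induction yields $\|x_m\varphi\|\le ck^m\sqrt\delta$. Since $\sum_m\|x_m\varphi\|^2=k$, we obtain $\delta\ge k^{1-6N}/c$.

Thus $\|(i\omega-K)^{-1}\|\le ck^{6N-1}$ in this range of $\omega$, while outside it the norm is at most $2/|\omega|$. The dissipative matrix $K$ has no imaginary eigenvalue, and Plancherel's theorem gives $\int_0^\infty\|e^{tK}\varphi\|^2dt\le ck^{12N-1}$. This integral is the mean wait for the next emission. Each emission removes one excitation, so summation bounds the mean emptying time. Markov's inequality, applied on successive intervals of $e$ times that bound, proves Eq.~\eqref{ringdown}.

We now probe with flat coherent pulses of duration $T_0$ and mean photon number $n\le1/20$. Consider a single photon with this envelope entering the reference chain. Let $u$ be the real part of its amplitude to be transmitted with the same envelope, relative to the phase of the local oscillator. Let $h$ be its probability of ending in an interior bath. Suppose $v=u-2n>0$ and $0<\epsilon\le1/2$. Send
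\[
M=\left\lceil\frac{\ln(2/\epsilon)}{2nv^2(1-5n)}\right\rceil
\]
pulses, each followed by a pause $\tau=c\ln^{12N+1}(M/\epsilon)$. Report the sign of the photocurrent integrated over the times when the laser is on. \emph{In the full model \eqref{qsde}, the parity is misassigned with probability at most $\epsilon$, and}
\begin{equation}\label{qbound}
q\le\epsilon+Mn\big[h+c\,\ell n(1+T_0)\big].
\end{equation}

By Eq.~\eqref{state} it suffices to study the reference chain. After one pulse and pause its state is $\Psi=\sum_k\sqrt{\pi_k}\,\Psi_k$, where $\pi_k=e^{-n}n^k/k!$ and $\Psi_k$ is a unit vector with $k$ quanta in all. Let $f$ annihilate the detected mode. Number conservation gives $\|f^i\Psi\|^2\le n^i$. In $\langle f\rangle=\sum_k\sqrt{\pi_{k-1}\pi_k}\langle\Psi_{k-1},f\Psi_k\rangle$, the $k$th term has modulus at most $\sqrt n\,\pi_{k-1}$. Hence
\[
\operatorname{Re}\langle f\rangle\ge\sqrt n\,[\pi_0u-(1-\pi_0)]\ge\sqrt n\,v .
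\]
Choose $\lambda=2v\sqrt n$ and put $z=2\lambda\sqrt n=4vn$. Normal ordering and term-by-term expansion give
\begin{align*}
\langle e^{-\lambda(f+f^\dag)}\rangle&=e^{\lambda^2/2}\|e^{-\lambda f}\Psi\|^2\\
&\le e^{\lambda^2/2}\big[1-2\lambda\sqrt n\,v+(e^z-1-z)\big]\\
&\le e^{-2nv^2(1-5n)},
\end{align*}
where we used $e^z-1-z\le z^2e^z/2$ and $e^z\le5/4$. For $M$ independent copies of the chain, the summed quadrature is therefore nonpositive with probability at most $\epsilon/2$.

For $k\ge2$, the mean number of quanta that $\Psi_k$ leaves in interior baths is at most $\ell$ times the time integral of the mean network occupation. This is at most $\ell k(T_0+ck^{12N})$. Averaging over $\pi_k$, one pulse populates an interior bath with probability at most $nh+c\,\ell n^2(1+T_0)$.

Finally, put $\zeta=(\epsilon/4M)^2$. A pulse contains more than $k=\lceil\ln(2/\zeta)\rceil$ photons with probability at most $\zeta/2$. By Eq.~\eqref{ringdown}, the stated pause then leaves the chain occupied with probability at most $\zeta$. Let $\Psi'$ be the component of $\Psi$ in which the chain is empty. By telescoping, the state of $M$ independent copies is within $M\sqrt\zeta$ of $\Psi'^{\otimes M}$. So is the true state after $M$ pulses, once empty copies of the chain are adjoined. Probabilities in the two experiments thus differ by at most $2M\sqrt\zeta=\epsilon/2$, which proves the assignment bound. An error $\nu\neq0$ requires an occupied interior bath or an occupied chain, so a union bound with $M\zeta\le\epsilon/2$ proves Eq.~\eqref{qbound}.

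The resolvent bound at $k=1$ shows that $h\le c\ell$ and that the transmission amplitude is Lipschitz in frequency, uniformly in the losses. With the local oscillator aligned to the resonant transmission, $u\to\theta^N$ uniformly as $T_0\to\infty$. If $\theta^N\ge3/4$ we may therefore fix $T_0$ with $u\ge1/2$ and take $n=1/20$. Choosing $\epsilon=\eta^2/9$ in Eqs.~\eqref{diamond} and \eqref{qbound} and restoring units, \emph{for every $0<\eta\le1/2$ the measurement achieves}
\begin{equation}\label{total}
\mathcal D\le\eta+c\,\frac{\ell}{g}\ln\frac1\eta
\quad\text{\emph{in time}}\quad\frac cg\ln^{12N+2}\frac1\eta .
\end{equation}
Without loss there is no error floor at any finite $g$ and $\kappa$. With $\gamma/\kappa_0$ fixed, the error is $O(C^{-1/2}\ln C)$ after a time polylogarithmic in $C$.

We next compare the chain with other networks in linear response. For each basis state $s\in\{\pm1\}^N$, a coherent probe produces coherent outputs with amplitudes $y_s(t)$, in which we include the loss channels. Expand
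\[
y_s=\sum_{V\subseteq[N]}y_V\prod_{j\in V}s_j,\qquad[N]=\{1,\dots,N\},
\]
and define, with $L^2$ norms in time,
\begin{equation}
\mathcal S=\|y_{[N]}\|^2,\qquad\mathcal B=\sum_{V\ne\emptyset,[N]}\|y_V\|^2 .
\end{equation}
The two parity classes have mean outputs $y_\emptyset\pm y_{[N]}$, so $\mathcal S$ bounds the signal available to a linear receiver. The emitted light reduces the coherence between $s$ and $s'$ by the factor $\exp(-\|y_s-y_{s'}\|^2/2)$. By orthogonality, $\mathcal B$ is the mean of $\|y_s-y_{s'}\|^2/2$ over independent uniform choices from the same parity class. In our chain sector $j$ contributes only to $y_{[j]}$, so without loss $\mathcal B=0$ for every pulse.

By a cascade we mean a network with $y_s=S_N^{s_N}\cdots S_1^{s_1}\alpha$, where $\alpha$ is a vector of inputs. Each $S_j^\pm(\omega)$ is a stable rational scattering matrix, unitary at real frequencies, with $S_j^+(\infty)=S_j^-(\infty)$. The last condition says that a qubit acts on the light only through modes of finite bandwidth. Beam splitters and filters may be absorbed into the factors. This class contains the linear response of the network of Ref.~\cite{Kerc09}. \emph{For each cascade there are $c>0$ and an integer $m\ge0$ such that every input supported in $[0,T]$ satisfies}
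\begin{equation}\label{cascade}
\mathcal B\ge c\,(1+T)^{-2m}\,\mathcal S .
\end{equation}
No cascade with nonzero signal is exact, and $\mathcal B/\mathcal S\le\eta$ requires a duration that grows at least as a power of $1/\eta$.

To see this, put $R_j^\pm=(S_j^+\pm S_j^-)/2$ and $d=R_{N-1}^-\cdots R_1^-\alpha$. Then $y_{[N]}=R_N^-d$ and $y_{[N-1]}=R_N^+d$, so
\[
\mathcal S\le\|d\|^2,\qquad\mathcal B\ge\|R_N^+d\|^2 .
\]
Since $R_N^+(\infty)$ is unitary, $\det R_N^+$ has finitely many real zeros. Let $m$ be their largest order. All singular values of $R_N^+$ are at most one. At distance at least $\varrho\le1$ from the zeros, the smallest is therefore at least $|\det R_N^+|\ge c_1\varrho^m$.

After time $T$, the function $d$ lies in a fixed finite-dimensional space of decaying functions of $t-T$, on which the $L^1$ and $L^2$ norms are equivalent. Its Fourier transform is thus bounded by $\|d\|_{L^1}\le(\sqrt T+c_2)\|d\|$. For $\varrho=c_3/(1+T)$ with $c_3$ small, at most half of $\|d\|^2$ lies within $\varrho$ of the zeros. Hence $\mathcal B\ge c_1^2\varrho^{2m}\|d\|^2/2$, which is Eq.~\eqref{cascade}.

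For the effect of loss we allow arbitrary topology and time dependence. Let $x_s$ now collect the amplitudes of all optical modes, and let $e_{j,s}$ be the excitation amplitude of atom $j$. Starting from zero, they obey
\begin{align}
\dot x_s&=\mathsf Ax_s-i\sum_jg_{j,s_j}e_{j,s}\hat c_{j,s_j}+\xi,\nonumber\\
\dot e_{j,s}&=-(\tfrac\gamma2+i\Delta_{j,s_j})e_{j,s}-i\bar g_{j,s_j}\langle\hat c_{j,s_j},x_s\rangle+\Omega_{j,s_j}.\label{general}
\end{align}
The $2N$ mode vectors $\hat c_{j,\pm}$ are orthonormal, and $|g_{j,\pm}|\le g$. Three-level atoms correspond to $g_{j,-}=0$. Passivity with intrinsic loss means
\[
-(\mathsf A+\mathsf A^\dag)=\mathsf B^\dag\mathsf B+\kappa_0\sum_{j,\pm}\hat c_{j,\pm}\hat c_{j,\pm}^\dag .
\]
Subject to this, the couplings, real detunings $\Delta$ and drives $\xi,\Omega$ are arbitrary functions of time. The output $y_s$ has three parts. The ports emit $\mathsf Bx_s$ plus a term independent of $s$, the cavities absorb $\sqrt{\kappa_0}\langle\hat c_{j,\pm},x_s\rangle$, and atom $j$ emits $\sqrt\gamma\,e_{j,s}$ into a reservoir labeled by $(j,s_j)$. Let $\mathcal B_0\le\mathcal B$ be the contribution of the last two parts, which no processing of the ports can erase. \emph{Every such network satisfies}
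\begin{equation}\label{lossbound}
\mathcal B_0\ge\big(\theta^{2-2N}-1\big)\mathcal S,\qquad\theta=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}.
\end{equation}

The proof follows energy across the cube whose vertices are the sets $V$. Expand $x_s$ into coefficients $x_V$ as above. For $j\notin V$, let $e^\pm$ be the coefficient of $\prod_{i\in V}s_i$ in $e_{j,s}$ at fixed $s_j=\pm1$. Place this pair on the edge from $V$ to $V'=V\cup\{j\}$, with energy $w=(|e^+|^2+|e^-|^2)/2$. By Eq.~\eqref{general}, $e^\pm$ is driven by $-i\bar g_{j,\pm}\langle\hat c_{j,\pm},x_V\pm x_{V'}\rangle$. In return the edge adds
\[
-\tfrac i2\big(g_{j,+}e^+\hat c_{j,+}\pm g_{j,-}e^-\hat c_{j,-}\big)
\]
to $\dot x_V$ (upper sign) and to $\dot x_{V'}$ (lower sign). External drives act only on the vertex $\emptyset$ and its edges.

Let $\phi_V$ and $\phi_{V'}$ be the resulting contributions to the time derivatives of $\|x_V\|^2$ and $\|x_{V'}\|^2$. An undriven edge obeys $\dot w=-\gamma w-\phi_V-\phi_{V'}$. At either endpoint of any edge, the Cauchy--Schwarz inequality gives
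\begin{equation}\label{flux}
\phi_V^2\le C\,\frac{\gamma w}{2}\,\kappa_0\sum_\pm|\langle\hat c_{j,\pm},x_V\rangle|^2 .
\end{equation}
Because the reservoirs are labeled by $s_j$, spontaneous emission adds power $\gamma w/2$ to each of $y_V$ and $y_{V'}$.

Now integrate over time and group the vertices by their level $l=|V|$. Let $\Gamma_l$ be the total of $\gamma w/2$ over edges between levels $l-1$ and $l$. Let $W_l^-$ be the energy absorbed at level $l$ in cavities $j\in V$, and $W_l^+$ that in cavities $j\notin V$. Let $F_l^-$ be the net energy entering level $l$ from below, and $F_l^+$ the net energy leaving it upwards. Equation~\eqref{flux} and Cauchy--Schwarz give
\[
(F_l^-)^2\le C\,\Gamma_lW_l^-,\qquad(F_l^+)^2\le C\,\Gamma_{l+1}W_l^+ .
\]
Port emission and energy left in the network are nonnegative. For $1\le l<N$, energy balance therefore implies
\begin{align}
F_l^--W_l^-&\ge F_l^++W_l^+,\nonumber\\
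F_l^+-\Gamma_{l+1}&\ge F_{l+1}^-+\Gamma_{l+1},\label{balance}\\
F_N^-+\Gamma_N&\ge\mathcal S .\nonumber
\end{align}

We thus have $2(N-1)$ successive stages, two for each interior level. The first has input $F_l^-+\Gamma_l$ and output $F_l^--W_l^-$. The second has input $F_l^++W_l^+$ and output $F_l^+-\Gamma_{l+1}$. The differences between input and output sum to $\mathcal B_0$. Since $(1-\theta)^2C=4\theta$, any stage with flux $F$ and losses $\Gamma,W$ obeys
\[
(1-\theta)F\le2\sqrt{\theta\Gamma W}\le\min(\theta\Gamma+W,\;\theta W+\Gamma).
\]
Its output is therefore at most $\theta$ times its input. By Eq.~\eqref{balance}, each output is at least the next input, and the last is at least $\mathcal S$. The $i$th stage from the end consequently has output at least $\theta^{1-i}\mathcal S$ and loses at least $(\theta^{-i}-\theta^{1-i})\mathcal S$. Summing over $i$ proves Eq.~\eqref{lossbound}.

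By Eq.~\eqref{fractions}, the matched chain attains equality in the long-pulse limit for every $N$ and $C$, and a fraction $\theta$ of $\mathcal S$ reaches its receiver. For large $C$ the optimal ratio is asymptotic to $4(N-1)/\sqrt C$. The single-emitter limit $\theta^2$ on the efficiency of a conditional sign is known for any passive embedding at one frequency~\cite{Nada26}. Equation~\eqref{lossbound} concerns $N$ emitters and also covers feedback loops such as that of Ref.~\cite{Niel10}, side drives and time-dependent couplings. An optimally coupled cascade reaches the same ratio for weak monochromatic light. The advantage of the chain is that finite bandwidth, saturation and unequal nodes open no additional channel for dephasing.

These results have limits. Exactness requires two modes per node and symmetry between the two transitions of each atom. A term $\delta H$ that breaks this symmetry, such as a differential Zeeman shift, changes the state by at most $\int\|\delta H\,U_t(\psi\otimes\Phi)\|dt$, by Duhamel's formula. Spin-flip scattering is excluded by the selection rules, as in Ref.~\cite{Kerc09}. Equation~\eqref{gauge} holds for any probe, but for saturable atoms we have bounded the signal only for pulse trains, and the exponent in Eq.~\eqref{total} is crude. The two lower bounds concern linear response, coherent probes and the signal seen by a linear receiver. They do not restrict erasure by photon counting~\cite{Gove15} or protection by nonclassical probes~\cite{Sarl17}.

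To summarize, letting light travel both ways between symmetric nodes turns the asymptotic two-qubit meter of Ref.~\cite{Kerc09} into an exact $N$-qubit one. Its only backaction within a parity subspace comes from interior loss. In linear response, that backaction reaches the lowest value any passive network of the same atoms and cavities allows, while no one-way cascade can remove the remaining error at finite pulse length.

\begin{thebibliography}{99}

\bibitem{Ahn02} C.~Ahn, A.~C.~Doherty and A.~J.~Landahl, Phys.\ Rev.\ A {\bf 65}, 042301 (2002).

\bibitem{Kerc09} J.~Kerckhoff, L.~Bouten, A.~Silberfarb and H.~Mabuchi, Phys.\ Rev.\ A {\bf 79}, 024305 (2009); arXiv:0812.1246.

\bibitem{DiVi13} D.~P.~DiVincenzo and F.~Solgun, arXiv:1205.1910.

\bibitem{Crig16} B.~Criger, A.~Ciani and D.~P.~DiVincenzo, arXiv:1510.03211.

\bibitem{Cian17} A.~Ciani and D.~P.~DiVincenzo, arXiv:1708.04175.

\bibitem{Niel10} A.~E.~B.~Nielsen, arXiv:0908.0817.

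\bibitem{Roye18} B.~Royer, S.~Puri and A.~Blais, arXiv:1802.10112.

\bibitem{Torn10} L.~Tornberg and G.~Johansson, Phys.\ Rev.\ A {\bf 82}, 012329 (2010).

\bibitem{Gove15} J.~Govenius, Y.~Matsuzaki, I.~G.~Savenko and M.~M\"ott\"onen, Phys.\ Rev.\ A {\bf 92}, 042305 (2015).

\bibitem{McIn24} Z.~M.~McIntyre and W.~A.~Coish, arXiv:2402.17001.

\bibitem{Livi22} W.~P.~Livingston {\it et al.}, Nat.\ Commun.\ {\bf 13}, 2307 (2022).

\bibitem{Hu08} C.~Y.~Hu, A.~Young, J.~L.~O'Brien, W.~J.~Munro and J.~G.~Rarity, Phys.\ Rev.\ B {\bf 78}, 085307 (2008).

\bibitem{Li12} Y.~Li, L.~Aolita, D.~E.~Chang and L.~C.~Kwek, arXiv:1206.6265.

\bibitem{Nagi23} O.~Nagib, P.~Huft, A.~Safari and M.~Saffman, arXiv:2312.13221.

\bibitem{Baza24} O.~B\u{a}z\u{a}van {\it et al.}, Commun.\ Phys.\ {\bf 7}, 229 (2024).

\bibitem{Fu10} L.~Fu, Phys.\ Rev.\ Lett.\ {\bf 104}, 056402 (2010).

\bibitem{Huds84} R.~L.~Hudson and K.~R.~Parthasarathy, Commun.\ Math.\ Phys.\ {\bf 93}, 301 (1984).

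\bibitem{Goto19} H.~Goto, S.~Mizukami, Y.~Tokunaga and T.~Aoki, Phys.\ Rev.\ A {\bf 99}, 053843 (2019).

\bibitem{Nada26} A.~Nadarloo and M.~Gholami Ahangaran, arXiv:2612.01536.

\bibitem{Sarl17} A.~Sarlette and M.~Mirrahimi, arXiv:1604.04490.

\end{thebibliography}
\end{document}
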